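% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\TagsOnRight

\define\Y{\Bbb Y}
\define\Z{\Bbb Z}
\define\C{\Bbb C}
\define\la{\lambda}
\define\Ga{\Gamma}
\define\hK{\widehat K}

\topmatter
\title The Cauchy identity and random partitions
\endtitle

\abstract Borodin and Olshanski proved that the z--measures on partitions are
determinantal, and wrote the correlation kernel both as a series in
hypergeometric functions and as a double contour integral. We give a short
proof of these results. Once the $n$ prescribed points are removed from the
random configuration, the sum defining the $n$th correlation function is
evaluated by the Cauchy identity for Schur functions, and the answer is a
Cauchy determinant. The computation is the same for all values of the
parameters. It involves no Fock space, orthogonal polynomials, matrix
inversion, large $N$ limit, or analytic continuation.
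\endabstract
\endtopmatter

\document

\head Introduction
\endhead

\subhead Setting and motivation\endsubhead The {\it z--measures\/}
$M_{z,z',\xi}$ are probability distributions on the set $\Y$ of partitions.
They come from harmonic analysis on the infinite symmetric group \cite{KOV},
\cite{BO1}, and are defined in section 1. A partition
$\la=(\la_1\ge\la_2\ge\dots)$ is encoded by its {\it Maya diagram\/}
$$
X(\la)=\{\la_i-i+\tfrac12\mid i\ge1\}\subset\Z':=\Z+\tfrac12,
$$
so a random partition gives a random subset of $\Z'$. Let
$\rho_n(x_1,\dots,x_n)$ be the probability that this subset contains the
distinct points $x_1,\dots,x_n$. If $\rho_n(x_1,\dots,x_n)=\det[K(x_i,x_j)]$
with one function $K$ serving for all $n$, the measure is called {\it
determinantal\/} and $K$ is called a {\it correlation kernel\/}.

Borodin and Olshanski \cite{BO1} found that the z--measures have this property.
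Their kernel is known as the {\it discrete hypergeometric kernel\/}. Further
proofs appeared in \cite{Ok2}, \cite{BOS}, \cite{BO2}. Okounkov \cite{Ok1}
extended the result to all Schur measures, and his theorem was proved again in
\cite{Jo}, \cite{R}, \cite{BR}, \cite{BN}, \cite{A}. Each of these proofs goes
through an auxiliary construction, such as the infinite wedge space, an
$L$--ensemble, or a finite ensemble whose Gram matrix must be inverted. Our
purpose is to show that the series defining $\rho_n$ can be summed directly.

\subhead The results\endsubhead We prove the three main theorems of
\cite{BO2}, which keep their numbers 3.1--3.3 here.
\smallskip

(1) Every z--measure is determinantal.
\smallskip

(2) Outside the degenerate series, a correlation kernel is
$\sum_{a>0}\psi_a(x)\psi_a(y)$, where $a$ runs over half--integers and the
$\psi_a$ are explicit hypergeometric functions.
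\smallskip

(3) Up to a gauge factor this kernel is a double contour integral of an
elementary function. The integral is a correlation kernel in the degenerate
series too.

\subhead The method\endsubhead The weight of $\la$ is a constant times a
product $s_\la[H]s_\la[H']$ of two Schur functions. Suppose that $X(\la)$
contains $x_1,\dots,x_n$. Deleting these points leaves the shifted Maya diagram
of another partition $\mu$. We may sum over {\it all\/} $\mu$, because for an
unwanted $\mu$ the Jacobi--Trudi determinant has two equal rows. Next we pass
to generating functions in the $n$ deleted rows. This turns the summand into a
product $s_\mu[H_u]s_\mu[H'_v]$ of two Schur functions with modified arguments.
The Cauchy identity gives the sum over $\mu$, and the result is a Cauchy
determinant.

Thus the identity that shows the total mass to be 1 also gives all the
correlation functions. The closest earlier argument is that of \cite{Ok1}.
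Remark 3.6 explains the relation and says which ingredients are borrowed.

\subhead Organization of the paper\endsubhead Section 1 contains the
definitions and the textbook facts on Schur functions that we use. Section 2
identifies the functions $\psi_a$ as Laurent coefficients; this is needed only
for the series form of the kernel. The theorems are proved in section 3.
Section 4, on which they do not depend, recovers the spectral interpretation of
the kernel and its integrable form.

\head 1. Z--measures and Schur functions
\endhead

For $\la\in\Y$, viewed as a Young diagram, we write $|\la|$ for the number of
boxes, $\ell(\la)$ for the number of rows, and $\dim\la$ for the number of
standard tableaux. Put
$$
(z)_\la=\prod_{(i,j)\in\la}(z+j-i),\qquad (z)_m=z(z+1)\cdots(z+m-1).
$$
Throughout the paper
$$
0<\xi<1,\qquad t=\sqrt\xi,\qquad 1<r<1/t,
$$
where $r$ is a fixed auxiliary radius. Complex powers take their principal
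values.

\example{Definition 1.1} For $z,z'\in\C$, the z--measure is given by the
weights
$$
M_{z,z',\xi}(\la)=(1-\xi)^{zz'}\,\xi^{|\la|}\,(z)_\la(z')_\la
\left(\frac{\dim\la}{|\la|!}\right)^2,\qquad \la\in\Y.
$$
\endexample

The weights are nonnegative in the following three cases.

$\bullet$ {\it Principal series\/}: $z$ is not real and $z'=\bar z$.

$\bullet$ {\it Complementary series\/}: $z,z'\in(m,m+1)$ for some $m\in\Z$.

$\bullet$ {\it Degenerate series\/}: up to exchanging the parameters, $z$ is a
nonzero integer and $z'$ is a real number of the same sign with $|z'|>|z|-1$.

Now let $P$ be a power series with constant term 1. Define numbers $h_k(P)$ and
$p_k(P)$ by
$$
P(w)=\sum_{k\ge0}h_k(P)w^k=\exp\sum_{k\ge1}\frac{p_k(P)}k\,w^k,
$$
and set $h_k(P)=0$ for $k<0$. The corresponding value of the Schur function is
the Jacobi--Trudi determinant
$$
s_\la[P]=\det\left[h_{\la_i-i+j}(P)\right]_{i,j=1}^N,
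$$
which is the same for all $N\ge\ell(\la)$. We use three classical formulas.
The first is the {\it Cauchy identity\/} \cite{Ma, I.4, (4.1) and (4.3)}, an
equality of formal series in $q$:
$$
\sum_{\la\in\Y}q^{|\la|}s_\la[P]\,s_\la[Q]
=\exp\sum_{k\ge1}\frac{p_k(P)\,p_k(Q)}k\,q^k. \tag1.1
$$
The second is the {\it Cauchy determinant\/} \cite{Ma, I.4, Example 6}:
$$
\det\left[\frac1{1-a_ib_j}\right]_{i,j=1}^n
=\frac{\prod_{i<j}(a_j-a_i)(b_j-b_i)}{\prod_{i,j}(1-a_ib_j)}\,. \tag1.2
$$
The third is the {\it hook--content formula\/} \cite{Ma, I.3, Example 4, and
I.5, Example 2}:
$$
s_\la[(1-tw)^{-z}]=t^{|\la|}\,(z)_\la\,\frac{\dim\la}{|\la|!}\,.
$$
As observed in \cite{Ok1}, the last formula means that
$$
\gathered
M_{z,z',\xi}(\la)=(1-\xi)^{zz'}s_\la[H]\,s_\la[H'],\\
H(w)=(1-tw)^{-z'},\qquad H'(w)=(1-tw)^{-z}.
\endgathered\tag1.3
$$
A prime on a function will always indicate that $z$ and $z'$ have been
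exchanged.

\proclaim{Lemma 1.2} Fix $C>0$ and consider the pairs $P,Q$ such that
$|p_k(P)|\le Cr^{-k}$ and $|p_k(Q)|\le Cr^{-k}$ for all $k$. For these pairs
\thetag{1.1} holds at $q=1$, and its left side converges absolutely and
uniformly in $P,Q$.
\endproclaim

\demo{Proof} Apply \thetag{1.1} to $P$ and the series with complex conjugate
coefficients. It shows that $\sum_{|\la|=m}|s_\la[P]|^2$ is at most the
coefficient of $q^m$ in $(1-q/r^2)^{-C^2}$. The same bound holds for $Q$, and
hence for $\sum_{|\la|=m}|s_\la[P]s_\la[Q]|$ by the Cauchy--Schwarz inequality.
These bounds are summable in $m$ because $r>1$. \qed
\enddemo

In particular, since $p_k(H)=z't^k$ and $p_k(H')=zt^k$, the weights
\thetag{1.3} are absolutely summable with sum 1. So the three series consist of
probability measures.

\head 2. The functions $\psi_a$ as Laurent coefficients
\endhead

We write $[u^m]$ for the coefficient of $u^m$ in the Laurent expansion on the
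circle $|u|=r$, and likewise in several variables. Put
$$
\Phi(u)=(1-tu)^{-z'}(1-t/u)^{z},\qquad
g_a(u)=\Phi(u)\,\frac{u\,(1-tu)^{a-\frac12}}{(u-t)^{a+\frac12}}\,,
\quad a\in\Z'. \tag2.1
$$

In the rest of this section $(z,z')$ belongs to the principal or complementary
series. Then $\Ga(x+z+\frac12)\Ga(x+z'+\frac12)>0$ for $x\in\Z'$, and we take
positive square roots. Following \cite{BO2}, define for $a,x\in\Z'$
$$
\multline
\psi_a(x)=\left(\frac{\Ga(x+z+\frac12)\Ga(x+z'+\frac12)}
{\Ga(z-a+\frac12)\Ga(z'-a+\frac12)}\right)^{\frac12}
\xi^{\frac12(x+a)}(1-\xi)^{\frac12(z+z')-a}\\
\times\frac{F(-z+a+\frac12,\,-z'+a+\frac12;\,x+a+1;\,\frac\xi{\xi-1})}
{\Ga(x+a+1)}
\endmultline\tag2.2
$$
and
$$
f(x)=\frac{\Ga(x+z'+\frac12)}{\sqrt{\Ga(x+z+\frac12)\Ga(x+z'+\frac12)}}\,.
$$
Here $F$ is the Gauss hypergeometric function, and
$F(\alpha,\beta;\gamma;\,\cdot\,)/\Ga(\gamma)$ is understood as an entire
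function of $\gamma$. The functions $\psi_a$ are real. Exchanging $z$ and $z'$
preserves $\psi_a$ and replaces $f$ by $1/f$.

\proclaim{Proposition 2.1} For $a,b,x,y\in\Z'$,
$$
(1-\xi)\,[u^{x+\frac12}v^{y+\frac12}]\;g_a(u)\,g'_b(v)
=\frac{f(x)}{f(y)}\,\frac{f(-b)}{f(-a)}\;\psi_a(x)\psi_b(y). \tag2.3
$$
\endproclaim

\demo{Proof} Let $A=z'-a+\frac12$, $B=-z+a+\frac12$, and $m=x+a$. By the
binomial theorem,
$$
\align
[u^{x+\frac12}]\,g_a(u)&=[u^m]\,(1-tu)^{-A}(1-t/u)^{-B}\\
&=\sum_{l\ge0}\frac{\Ga(A+m+l)}{\Ga(A)\Ga(m+l+1)}\,\frac{(B)_l}{l!}\,t^{m+2l}\\
&=t^m\,\frac{\Ga(A+m)}{\Ga(A)}\,\frac{F(A+m,B;m+1;\xi)}{\Ga(m+1)}\,.
\endalign
$$
The terms with $m+l<0$ vanish, as they should, since $A\notin\Z$. Apply Pfaff's
transformation \cite{Er, 2.9 (4)},
$$
F(\alpha,\beta;\gamma;\xi)
=(1-\xi)^{-\beta}F(\gamma-\alpha,\beta;\gamma;\tfrac\xi{\xi-1}),
$$
and compare with \thetag{2.2}. The result is
$$
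[u^{x+\frac12}]\,g_a(u)
=(1-\xi)^{\frac12(z-z'-1)}\,\frac{f(x)}{f(-a)}\,\psi_a(x). \tag2.4
$$
Now multiply \thetag{2.4} by the same formula for $g'_b$. \qed
\enddemo

\head 3. The correlation kernel
\endhead

For distinct $x_1,\dots,x_n\in\Z'$ we have to compute
$$
\rho_n(x_1,\dots,x_n)
=\sum_{\la:\;X(\la)\supset\{x_1,\dots,x_n\}}M_{z,z',\xi}(\la).
$$
Let $\Z'_+=\{\frac12,\frac32,\dots\}$. The powers in $\Phi$ and $\Phi'$ are
holomorphic in the plane cut along $[0,t]$ and $[1/t,+\infty)$, and all
contours are drawn in this domain.

\proclaim{Theorem 3.1} The z--measures of all three series are determinantal.
\endproclaim

\proclaim{Theorem 3.2} In the principal and complementary series, a
correlation kernel is given by the absolutely convergent series
$$
K(x,y)=\sum_{a\in\Z'_+}\psi_a(x)\psi_a(y),\qquad x,y\in\Z'. \tag3.1
$$
\endproclaim

\proclaim{Theorem 3.3} In all three series, a correlation kernel is given by
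$$
\hK(x,y)=\frac1{(2\pi i)^2}\oint_{\gamma_1}\oint_{\gamma_2}
\frac{\Phi(u)\,\Phi'(v)}{uv-1}\;u^{-x-\frac12}v^{-y-\frac12}\,dv\,du. \tag3.2
$$
Here $\gamma_1$ and $\gamma_2$ are any positively oriented simple contours with
$0$ and $t$ inside and $1/t$ outside, such that the image of $\gamma_1$ under
$u\mapsto1/u$ lies inside $\gamma_2$.

In the principal and complementary series the two kernels differ by a gauge
transformation:
$$
K(x,y)=\frac{f(y)}{f(x)}\,\hK(x,y), \tag3.3
$$
where, explicitly,
$$
\frac{f(y)}{f(x)}
=\frac{\sqrt{\Ga(x+z+\frac12)\Ga(x+z'+\frac12)
\Ga(y+z+\frac12)\Ga(y+z'+\frac12)}}{\Ga(x+z'+\frac12)\Ga(y+z+\frac12)}\,.
$$
\endproclaim

\demo{Comment} The integral does not depend on the contours. Indeed, the
condition on the pair is symmetric, and by Cauchy's theorem we may change either
contour as long as the conditions hold. So we may enlarge $\gamma_2$ until it
also encloses the circle of radius $1/r$, then replace $\gamma_1$ by the circle
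of radius $r$, and then do the same with $\gamma_2$. Thus \thetag{3.2} says that
$$
\hK(x,y)=[u^{x+\frac12}v^{y+\frac12}]\,G(u,v),\qquad
G(u,v)=\frac{\Phi(u)\,\Phi'(v)}{1-u^{-1}v^{-1}}\,. \tag3.4
$$
\enddemo

The three theorems are proved together, after two lemmas on Jacobi--Trudi
determinants. For any $y_1,\dots,y_N\in\Z'$, not necessarily ordered or
distinct, put
$$
S(y_1,\dots,y_N;P)=\det\left[h_{y_i+j-\frac12}(P)\right]_{i,j=1}^N.
$$
This expression is skew--symmetric in the $y_i$. It equals $s_\la[P]$ when
$y_i=\la_i-i+\frac12$ and $N\ge\ell(\la)$.

Fix distinct $x_1,\dots,x_n\in\Z'$. For $\mu\in\Y$ and $N\ge\ell(\mu)$ put
$$
S_\mu[P]=S(x_1,\dots,x_n,\,y_1-n,\dots,y_N-n;\,P),\qquad
y_j=\mu_j-j+\tfrac12\,. \tag3.5
$$
For $u=(u_1,\dots,u_n)$ we use the abbreviations
$$
u^{x+\frac12}=\prod_iu_i^{x_i+\frac12},\qquad
\Delta(u)=\det[u_i^{1-j}]=\prod_{i<j}(u_j^{-1}-u_i^{-1}).
$$

\proclaim{Lemma 3.4} Let $P_u(w)=P(w)\prod_{i=1}^n(1-w/u_i)$. Then
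$$
S_\mu[P]=[u^{x+\frac12}]\;\Delta(u)\prod_{i=1}^nP(u_i)\cdot s_\mu[P_u].
$$
In particular, $S_\mu[P]$ does not depend on $N$.
\endproclaim

Since $s_\mu[P_u]$ is a polynomial in the $u_i^{-1}$, the coefficient on the
right is a finite sum.

\demo{Proof} We have $h_{y+j-\frac12}(P)=[w^{y+\frac12}]\,w^{1-j}P(w)$. Using a
separate variable for each row gives
$$
S(y_1,\dots,y_N;P)=[w^{y+\frac12}]\;\Delta(w)\prod_{j=1}^NP(w_j). \tag3.6
$$
Write \thetag{3.5} in this form, with variables $u_1,\dots,u_n,w_1,\dots,w_N$.
The product splits:
$$
\Delta(u,w)\prod_iP(u_i)\prod_jP(w_j)
=\Delta(u)\prod_iP(u_i)\cdot\Delta(w)\prod_jw_j^{-n}P_u(w_j).
$$
The factors $w_j^{-n}$ cancel the shift by $n$ in \thetag{3.5}. So taking the
coefficient in $w$ gives $S(y_1,\dots,y_N;P_u)=s_\mu[P_u]$, by \thetag{3.6}
again. \qed
\enddemo

\proclaim{Lemma 3.5} The two sums
$$
\sum_{\la:\;X(\la)\supset\{x_1,\dots,x_n\}}s_\la[P]\,s_\la[Q]
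\qquad\text{and}\qquad
\sum_{\mu\in\Y}S_\mu[P]\,S_\mu[Q]
$$
have the same nonzero terms.
\endproclaim

\demo{Proof} A strictly decreasing sequence in $\Z'$ is a Maya diagram exactly
when its $i$th term is $-i+\frac12$ for all large $i$. Hence the relation
$$
X(\la)=\{x_1,\dots,x_n\}\sqcup(X(\mu)-n)
$$
is a bijection between the $\la$ in the first sum and those $\mu$ for which
$X(\mu)-n$ contains no $x_i$. For such $\mu$ and large $N$, the arguments in
\thetag{3.5} are the $n+N$ largest points of $X(\la)$ in some order. Therefore
$S_\mu[P]=\pm s_\la[P]$ and $S_\mu[Q]=\pm s_\la[Q]$, with the same sign. For
any other $\mu$ and large $N$, two arguments in \thetag{3.5} coincide, so
$S_\mu[P]=0$. \qed
\enddemo

\demo{Proof of Theorems 3.1--3.3} To begin with, $z$ and $z'$ may be any
complex numbers. By \thetag{1.3} and the two lemmas,
$$
\multline
\rho_n(x_1,\dots,x_n)=(1-\xi)^{zz'}\sum_{\mu\in\Y}\,
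[u^{x+\frac12}v^{x+\frac12}]\\
\Delta(u)\Delta(v)\prod_{i=1}^nH(u_i)H'(v_i)\cdot s_\mu[H_u]\,s_\mu[H'_v].
\endmultline
$$
The coefficient is an integral over the torus $|u_i|=|v_i|=r$. On this torus
the numbers
$$
p_k(H_u)=z't^k-\sum_iu_i^{-k},\qquad p_k(H'_v)=zt^k-\sum_jv_j^{-k}
$$
are bounded in modulus by $(|z|+|z'|+n)r^{-k}$. By Lemma 1.2 we may sum under
the integral sign, and the Cauchy identity gives
$$
\sum_{\mu\in\Y}s_\mu[H_u]\,s_\mu[H'_v]
=(1-\xi)^{-zz'}\;
\frac{\prod_i(1-t/u_i)^{z}\,\prod_j(1-t/v_j)^{z'}}
{\prod_{i,j}(1-u_i^{-1}v_j^{-1})}\,.
$$
Consequently,
$$
\align
\rho_n(x_1,\dots,x_n)
&=[u^{x+\frac12}v^{x+\frac12}]\;
\frac{\Delta(u)\Delta(v)}{\prod_{i,j}(1-u_i^{-1}v_j^{-1})}
\prod_{i=1}^n\Phi(u_i)\Phi'(v_i)\\
&=[u^{x+\frac12}v^{x+\frac12}]\,\det\left[G(u_i,v_j)\right]_{i,j=1}^n\\
&=\det\bigl[\hK(x_i,x_j)\bigr]_{i,j=1}^n\,.
\endalign
$$
The second equality is \thetag{1.2}. The third follows from \thetag{3.4},
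because in each term of the determinant every variable occurs in just one
factor. This proves Theorem 3.1 and the first assertion of Theorem 3.3.

Now let $(z,z')$ be in the principal or complementary series, and let $u,v$ be
single variables on the circle of radius $r$. We have
$$
(u-t)(v-t)-(1-tu)(1-tv)=(1-\xi)(uv-1).
$$
Taking $v=\bar u$ shows that $|1-tu|<|u-t|$ on this circle. So we may expand
$1/(uv-1)$ in a geometric series with ratio
$\frac{(1-tu)(1-tv)}{(u-t)(v-t)}$. In the notation \thetag{2.1} this reads
$$
G(u,v)=(1-\xi)\sum_{a\in\Z'_+}g_a(u)\,g'_a(v),
$$
and the terms decay geometrically, uniformly in $u,v$. Take the coefficient of
$u^{x+\frac12}v^{y+\frac12}$ and apply \thetag{2.3} with $b=a$. We find that
\thetag{3.1} converges absolutely and that \thetag{3.3} holds. The factors
$f(x_j)/f(x_i)$ cancel in a determinant, so $K$ is a correlation kernel as
well. \qed
\enddemo

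\example{Remark 3.6} 1. The computation of $\rho_n$ works for any $H,H'$ whose
$p_k$ decay exponentially, with $r$ close to 1, $\Phi(u)=H(u)/H'(1/u)$, and
$\Phi'(v)=H'(v)/H(1/v)$. It therefore proves Okounkov's formula \cite{Ok1,
Theorems 1 and 2} for these Schur measures too.

2. Lemma 3.4 is classical: it is an iterate of Bernstein's formula for adding a
row to a Schur function, see \cite{Ma, I.5, Example 29}. Under the
boson--fermion correspondence, Lemma 3.5 amounts to writing $\rho_n$ as a
matrix element of $n$ creation and $n$ annihilation operators, which is how
\cite{Ok1} begins. That products of vertex operators produce Cauchy
determinants is also well known; see \cite{MJD}, and \cite{CJJLY} for a recent
use with related measures. Our argument can be read as the bosonic counterpart
of Okounkov's with the operators removed. His proof uses the Jacobi--Trudi and
Cauchy identities in operator form, and also the infinite wedge space, the
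commutation of fermions with vertex operators, and Wick's theorem. Here the
last three are replaced by the splitting of a Vandermonde product and formula
\thetag{1.2}.

3. The linear algebraic proofs first treat a finite ensemble. Johansson
\cite{Jo} and Rains \cite{R} bound the number of rows, apply the general
formula for biorthogonal ensembles, and find the limit of an inverse Toeplitz
matrix. Borodin and Rains \cite{BR} (see also \cite{BG, \S5}) take finitely many
variables, invert the Gram matrix, sum residues, and then extend the result to
other specializations. Aggarwal \cite{A} also works with finitely many
variables; he reaches a Cauchy determinant by applying Macdonald difference
operators to the Cauchy identity. Among the z--measures, finitely many variables
give only positive integers $z,z'$, so these last two routes need an extension
step. The proof in \cite{BO2} starts from the Meixner ensembles and continues
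analytically from integer $z$. None of these steps occurs above.

4. The functions $\psi_a$, their integral representation \thetag{2.4}, and the
geometric series linking \thetag{3.1} with \thetag{3.2} are taken from
\cite{BO2, Proposition 2.3 and Lemma 3.7}. We have redone these short
calculations to keep the paper self--contained. The simplification we claim is
in the computation of the correlation functions.
\endexample

\head 4. Remarks on the spectral meaning of the kernel
\endhead

Let $(z,z')$ be in the principal or complementary series. The following
properties are established in \cite{BO2}, and they follow quickly from the
generating functions $g_a$ and $G$. Put
$$
\gather
d(x)=\sqrt{(x+z+\tfrac12)(x+z'+\tfrac12)},\\
(D\psi)(x)=t\,d(x)\psi(x+1)+t\,d(x-1)\psi(x-1)-(x+\xi(z+z'+x))\psi(x),
\endgather
$$
and note that
$$
\frac{f(x+1)}{f(x)}=\frac{x+z'+\frac12}{d(x)}\,. \tag4.1
$$

\proclaim{Proposition 4.1} The functions $\psi_a$, $a\in\Z'$, are an
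orthonormal basis of $\ell^2(\Z')$, and $D\psi_a=a(1-\xi)\psi_a$. Thus $K$ is
the matrix of the orthogonal projection onto the closed span of the basis
vectors with positive eigenvalues.
\endproclaim

\demo{Proof} The map $\theta(u)=(1-tu)/(u-t)$ is a diffeomorphism of the unit
circle, with $|d\theta/du|=(1-\xi)/|u-t|^2$. Hence the functions
$$
e_a(u)=\sqrt{1-\xi}\;\frac{g_a(u)}{\Phi(u)}
=\frac{\sqrt{1-\xi}}{1-t/u}\,\theta(u)^{a-\frac12},\qquad a\in\Z',
$$
form an orthonormal basis of $L^2$ on the circle with normalized arc length. On
the circle $e_a(1/u)=\overline{e_a(u)}$ and $\Phi(u)\Phi'(1/u)=1$. So the left
side of \thetag{2.3}, summed over $x=y$, equals $(e_a,e_b)=\delta_{ab}$. This
gives orthonormality. Summed instead over $a=b\in\Z'$, it equals the mean of
$u^{y-x}\Phi(u)\Phi'(1/u)$ by Parseval's identity, that is, $\delta_{xy}$. This
gives completeness.

In the notation of the proof of Proposition 2.1, let
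$c_m=[u^m](1-tu)^{-A}(1-t/u)^{-B}$. Logarithmic differentiation of this product
gives
$$
t(m+1-B)c_{m+1}+t(m-1+A)c_{m-1}=\bigl((1+\xi)m+\xi(A-B)\bigr)c_m.
$$
By \thetag{2.4}, $c_{x+a}$ is $f(x)\psi_a(x)$ times a nonzero factor
independent of $x$. Substituting this and using \thetag{4.1}, we obtain the
eigenvalue equation. \qed
\enddemo

\proclaim{Proposition 4.2} For $x,y\in\Z'$,
$$
(x-y)K(x,y)=\frac{\sqrt{zz'\xi}}{1-\xi}
\left(\psi_{-\frac12}(x)\psi_{\frac12}(y)
-\psi_{\frac12}(x)\psi_{-\frac12}(y)\right).
$$
\endproclaim

\demo{Proof} As in \cite{Ok1}, we differentiate the generating function. The
operator $u\partial_u-v\partial_v$ kills functions of $uv$, and it sends
$\log(\Phi(u)\Phi'(v))$ to
$$
t(uv-1)\left(\frac{z'}{(1-tu)(v-t)}-\frac z{(u-t)(1-tv)}\right).
$$
Therefore
$$
(u\partial_u-v\partial_v)G(u,v)
=t\left(z'g_{-\frac12}(u)\,g'_{\frac12}(v)
-z\,g_{\frac12}(u)\,g'_{-\frac12}(v)\right).
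$$
Take the coefficient of $u^{x+\frac12}v^{y+\frac12}$. The claim follows from
\thetag{2.3}, \thetag{3.3}, and the equality
$f(\frac12)/f(-\frac12)=z'/\sqrt{zz'}$, which is \thetag{4.1} at $x=-\frac12$.
\qed
\enddemo

\Refs
\widestnumber\key{CJJLY}

\ref\key A \by A.~Aggarwal \paper Correlation functions of the Schur process
through Macdonald difference operators \jour J. Combin. Theory Ser. A \vol 131
\yr 2015 \pages 88--118; {\tt arXiv:1401.6979}
\endref

\ref\key BG \by A.~Borodin and V.~Gorin \paper Lectures on integrable
probability \paperinfo {\tt arXiv:1212.3351}
\endref

\ref\key BN \by A.~Borodin and A.~Novikov \paper On a conjecture of Widom
\paperinfo {\tt arXiv:math/0508537}
\endref

\ref\key BO1 \by A.~Borodin and G.~Olshanski \paper Distributions on
partitions, point processes and the hypergeometric kernel \jour Comm. Math.
Phys. \vol 211 \yr 2000 \pages 335--358
\endref

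\ref\key BO2 \by A.~Borodin and G.~Olshanski \paper Meixner polynomials and
random partitions \jour Moscow Math. J. \vol 6 \yr 2006 \pages 629--655
\endref

\ref\key BOS \by A.~Borodin, G.~Olshanski, and E.~Strahov \paper Giambelli
compatible point processes \jour Adv. Appl. Math. \vol 37 \yr 2006 \pages
209--248
\endref

\ref\key BR \by A.~Borodin and E.~M.~Rains \paper Eynard--Mehta theorem, Schur
process, and their Pfaffian analogs \jour J. Stat. Phys. \vol 121 \yr 2005
\pages 291--317; {\tt arXiv:math-ph/0409059}
\endref

\ref\key CJJLY \by Z.~Cai, B.~Jiang, N.~Jing, Z.~Li, and Q.~Ye \paper Measures
and generalizations of dual Littlewood identities \paperinfo {\tt
arXiv:2607.14362}
\endref

\ref\key Er \by A.~Erd\'elyi (ed.) \book Higher transcendental functions,
vol. I \publ McGraw--Hill \yr 1953
\endref

\ref\key Jo \by K.~Johansson \paper Random growth and random matrices \inbook
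European Congress of Mathematics (Barcelona, 2000), vol. I \publ Birkh\"auser
\yr 2001 \pages 445--456
\endref

\ref\key KOV \by S.~Kerov, G.~Olshanski, and A.~Vershik \paper Harmonic
analysis on the infinite symmetric group \jour Invent. Math. \vol 158 \yr 2004
\pages 551--642
\endref

\ref\key Ma \by I.~G.~Macdonald \book Symmetric functions and Hall polynomials
\bookinfo 2nd edition \publ Oxford University Press \yr 1995
\endref

\ref\key MJD \by T.~Miwa, M.~Jimbo, and E.~Date \book Solitons: differential
equations, symmetries and infinite dimensional algebras \publ Cambridge
University Press \yr 2000
\endref

\ref\key Ok1 \by A.~Okounkov \paper Infinite wedge and random partitions \jour
Selecta Math. (N.S.) \vol 7 \yr 2001 \pages 57--81; {\tt arXiv:math/9907127}
\endref

\ref\key Ok2 \by A.~Okounkov \paper $SL(2)$ and $z$--measures \inbook Random
matrix models and their applications, MSRI Publications {\bf 40} \publ
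Cambridge University Press \yr 2001 \pages 407--420
\endref

\ref\key R \by E.~M.~Rains \paper Correlation functions for symmetrized
increasing subsequences \paperinfo {\tt arXiv:math/0006097}
\endref

\endRefs
\enddocument
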